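\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tj}{\tilde{j}}
\newcommand{\bj}[1]{\mathbf{j}_{#1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}

\begin{center}
{\Large\bf A trace proof of the fusion procedure for Coxeter groups\\[.2cm]
of type B and complex reflection groups $G(m,1,n)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .6cm
\begin{abstract}
The fusion formula of Ogievetsky and Poulain d'Andecy for the primitive idempotents of $G(m,1,n)$ is given a short proof, valid for all $m$ at once. The regularity of the consecutive evaluations and the normalizing constant are both obtained by comparing the coefficients of the identity element in a single relation. This replaces the calculation with addable and removable nodes on which earlier proofs depend.
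\end{abstract}

\section{Introduction}

The fusion procedure produces primitive idempotents of the symmetric group as limiting values of one rational function. It goes back to A.~Jucys \cite{Ju}; see \cite{Ch,Na,Gr} for its later development. A.~Molev \cite{Mo} showed that the variables can be evaluated one after another, and his method was carried over to the Hecke algebra in \cite{IMO}.

O.~Ogievetsky and L.~Poulain d'Andecy \cite{OP1} obtained a formula of this kind for the groups $G(m,1,n)$, which include the symmetric groups ($m=1$) and the Coxeter groups ${\sf B}_n$ ($m=2$). There are further versions for wreath products \cite{PA}, cyclotomic Hecke algebras \cite{OP3} and the Hecke--Clifford superalgebra \cite{JKLMZ}.

The proofs in \cite{Mo,IMO,OP1,PA,OP3,JKLMZ} all have two parts. In the algebraic part, the function to be evaluated is written as a scalar function $g(u)$ times a resolvent of a Jucys--Murphy element. In the combinatorial part, $g(u)$ is factorized along the boundary of a Young diagram in order to find its order of vanishing at the evaluation point, and the remaining factors are then identified with a ratio of hook products.

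Our purpose is to prove the main theorem of \cite{OP1} without the combinatorial part. The function $g(u)$ need not be known. The coefficient of the identity element in the function to be evaluated does not depend on $u$, and this lets us eliminate $g(u)$. What remains is a quotient of two sums of simple fractions, formula (\ref{quotient}) below, whose regularity and value can be read off. Apart from the seminormal basis, which is needed to state the theorem, we quote only the classical hook length formula for the number of standard tableaux. It serves to write the constant as a product and plays no role in the regularity.

Several ingredients are borrowed. The algebraic part, Proposition \ref{prop-res}, is due to \cite{Mo} for $m=1$ and to \cite{OP1} in general. We prove it by the one-step induction of \cite[Lemma 3.1]{IMO} and \cite[Proposition 2]{OP3}. Keeping one position fixed throughout this induction makes the case distinction and the long commutation formulas of \cite{OP1} unnecessary. In the older approach \cite{Na,Gr}, the coefficient of the identity is used to see that the limit is non-zero, once the limit is known to exist. The closest uses of a trace are in \cite[Section 4]{IMO} and \cite{OP4}, where traces of the idempotents are computed after the fusion formula has been proved. The new step here is to take the trace \emph{before} the evaluation and to deduce the regularity from it.

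Section \ref{sec-def} fixes the notation and recalls the idempotents and their traces. Section \ref{sec-fus} contains the fusion formula, Theorem \ref{theo-fus}, and its proof, followed by an example in type B.

\section{Idempotents and Jucys--Murphy elements of $G(m,1,n)$}\label{sec-def}

\subsection{Definitions}

Fix $m\geqslant1$ and a primitive $m$-th root of unity $\zeta$. We realize $G_n:=G(m,1,n)$ as the group of monomial $n\times n$ matrices whose non-zero entries are $m$-th roots of unity. It has order $m^n n!$ and is generated by $t=\mathrm{diag}(\zeta,1,\dots,1)$ and the transpositions $s_k=(k,k+1)$, $1\leqslant k<n$. Each element has an underlying permutation of $\{1,\dots,n\}$; permutations are composed from right to left. We put $G_0=\{1\}$ and identify $G_n$ with the subgroup of $G_{n+1}$ fixing the last basis vector. Thus $s_k$ commutes with $G_{k-1}$.

The Jucys--Murphy elements are given by $j_1=t$, $\tj_1=0$ and
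\[
j_{k+1}=s_kj_ks_k\,,\qquad \tj_{k+1}=s_k\tj_ks_k+\frac1m\sum_{r=0}^{m-1}j_k^r\,s_k\,j_k^{m-r}\,.
\]
Multiplying the second recursion by $s_k$ on the left gives
\begin{equation}\label{comm}
s_k\tj_{k+1}=\tj_ks_k+e_k\,,\qquad\text{where}\quad e_k:=\frac1m\sum_{r=0}^{m-1}j_{k+1}^r\,j_k^{-r}\,.
\end{equation}
Set
\[
\bj{k}(v):=\frac1m\sum_{r=0}^{m-1}v^{m-r}j_k^r\,,\qquad \bt(v):=\bj1(v)\,.
\]
We have $\bj{k}(v)s_k=s_k\bj{k+1}(v)$. If $p^m=1$, then $\bj{k}(p)$ is the projector onto the eigenspace of $j_k$ with eigenvalue $p$.

An $m$-partition $\lambda$ of size $n$ is an $m$-tuple of Young diagrams with $n$ nodes in total. A standard $m$-tableau $\cT$ of shape $\lambda$ is a numbering of these nodes by $1,\dots,n$ which increases along the rows and down the columns of each diagram. Choose an ordering $\xi_1,\dots,\xi_m$ of the $m$-th roots of unity. If the number $k$ lies in row $x$ and column $y$ of the $b$-th diagram, its \emph{position} is $p(\cT|k):=\xi_b$ and its \emph{content} is $c(\cT|k):=y-x$. Finally,
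\[
f_\lambda:=\prod_{\alpha\in\lambda}h(\alpha)^{-1},
\]
where $h(\alpha)$ is the hook length of the node $\alpha$ in its own diagram. We also write $f_{\cT}:=f_\lambda$ when $\cT$ has shape $\lambda$.

\subsection{Idempotents and their traces}

We use the standard description of the representations of $G_n$, see \cite{Pu,OP2}. The elements $j_k,\tj_k$ commute with one another. The irreducible representations $V_\lambda$ are labelled by the $m$-partitions of size $n$. The space $V_\lambda$ has a seminormal basis, labelled by the standard $m$-tableaux of shape $\lambda$, and on the vector labelled by $\cT$ the elements $j_k$ and $\tj_k$ act by $p(\cT|k)$ and $c(\cT|k)$.

The primitive idempotent $E_{\cT}\in\C G_n$ is the element which fixes this vector and kills all the other basis vectors of all the $V_\lambda$. Hence
\begin{equation}\label{spec}
j_kE_{\cT}=p(\cT|k)E_{\cT}\,,\qquad \tj_kE_{\cT}=c(\cT|k)E_{\cT}\,.
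\end{equation}
For the empty tableau, $E_\varnothing=1$ and $f_\varnothing=1$.

The nodes that can be added to a Young diagram lie on different diagonals, so a standard $m$-tableau is determined by its positions and contents. Therefore $E_{\cT}$ is the projector onto a joint eigenspace of the Jucys--Murphy elements, and is a polynomial in them. It follows that for $\cU$ of size $n$ we have, in $\C G_{n+1}$,
\begin{equation}\label{branch}
E_{\cU}=\sum_{\cS}E_{\cS}\,,
\end{equation}
summed over the standard $m$-tableaux $\cS$ obtained by adding to $\cU$ a node numbered $n+1$.

Let $\tau(x)$ be the coefficient of the identity element in $x\in\C G_n$. Left multiplication by $x$ on $\C G_n$ has trace $|G_n|\,\tau(x)$. For $x=E_{\cT}$, with $\cT$ of shape $\lambda$, this operator is a projector of rank $\dim V_\lambda$.

The hook length formula \cite{FRT} states that a Young diagram with $d$ nodes has $d!/\prod_\alpha h(\alpha)$ standard tableaux. Distributing the numbers $1,\dots,n$ among the $m$ diagrams, we get $\dim V_\lambda=n!\,f_\lambda$. Thus
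\begin{equation}\label{weight}
\tau(E_{\cT})=\frac{\dim V_\lambda}{m^n\,n!}=\frac{f_{\cT}}{m^n}\,.
\end{equation}

Below, $u$ is an indeterminate and scalars are extended to $\C(u)$. The form $\tau$ is extended $\C(u)$-linearly. The elements $u-\tj_k$ are invertible, since $\tj_k$ has its eigenvalues in $\C$.

\section{Fusion formula for idempotents of $G(m,1,n+1)$}\label{sec-fus}

Only one commutation rule is needed.

\begin{lemm}\label{lemm}
Let $\cV$ be a standard $m$-tableau of size $k\geqslant1$ and let $p^m=1$. Put $P=\bj{k+1}(p)E_{\cV}$ and $a=\delta_{p,\,p(\cV|k)}/(u-c(\cV|k))$. Then
\[
(u-\tj_k)^{-1}s_k\,P=(s_k-a)(u-\tj_{k+1})^{-1}P\,.
\]
\end{lemm}
\emph{Proof.} The element $P$ commutes with the Jucys--Murphy elements. By (\ref{spec}) and $j_{k+1}P=pP$, we have $e_kP=\delta_{p,\,p(\cV|k)}P=a\,(u-\tj_k)P$. So (\ref{comm}) gives
\[
s_k(u-\tj_{k+1})P=\bigl((u-\tj_k)s_k-e_k\bigr)P=(u-\tj_k)(s_k-a)P\,.
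\]
Multiply by $(u-\tj_k)^{-1}$ on the left and by $(u-\tj_{k+1})^{-1}$ on the right.\hfill$\square$

\vskip .3cm
Following \cite{OP1}, put $\phi_1(v,u):=\bt(v)$ and, for $k\geqslant1$,
\begin{multline*}
\phi_{k+1}(v_1,\dots,v_k,v,u_1,\dots,u_k,u)\\
:=\Bigl(s_k+\frac{\delta_{v,v_k}}{u-u_k}\Bigr)\,\phi_k(v_1,\dots,v_{k-1},v,u_1,\dots,u_{k-1},u)\,s_k\,,
\end{multline*}
where $\delta$ is the Kronecker symbol. The fusion function is
\[
\Phi(v_1,\dots,v_{n+1},u_1,\dots,u_{n+1}):=\phi_{n+1}\,\phi_n\cdots\phi_1\,,
\]
in which $\phi_k$ has the arguments $(v_1,\dots,v_k,u_1,\dots,u_k)$. Once numbers are substituted for the $v_i$, it is a rational function of the $u_i$ with values in $\C G_{n+1}$.

\begin{theo}[{\cite[Theorems 2 and 6]{OP1}}]\label{theo-fus}
Let $\cT$ be a standard $m$-tableau of size $n+1$ and shape $\lambda$, with positions $p_i=p(\cT|i)$ and contents $c_i=c(\cT|i)$. Then
\[
E_{\cT}=f_\lambda\,\Phi(v_1,\dots,v_{n+1},u_1,\dots,u_{n+1})\Bigr|_{v_i=p_i,\ i=1,\dots,n+1}\ \Bigr|_{u_1=c_1}\cdots\Bigr|_{u_{n+1}=c_{n+1}},
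\]
and at each step the function is regular at the point of evaluation.
\end{theo}
\emph{Proof.} Let $E_k$ be the idempotent of the subtableau of $\cT$ formed by $1,\dots,k$, and let $\cU$ be the subtableau formed by $1,\dots,n$. Put
\[
p:=p_{n+1}\,,\qquad a_k:=\frac{\delta_{p,p_k}}{u-c_k}\,,\qquad \psi_1:=\bt(p)\,,\qquad \psi_{k+1}:=(s_k+a_k)\,\psi_k\,s_k\,.
\]
Explicitly,
\begin{equation}\label{psi}
\psi_{n+1}=(s_n+a_n)\cdots(s_1+a_1)\,\bt(p)\,s_1\cdots s_n\,.
\end{equation}

We use induction on $n$. Make all the evaluations except the last one, and write $u$ for $u_{n+1}$. The factor $\phi_{n+1}$ has only the denominators $u-u_k$, so it is regular at these steps and becomes $\psi_{n+1}$. The product $\phi_n\cdots\phi_1$ becomes $f_{\cU}^{-1}E_{\cU}$ by the induction hypothesis; for $n=0$ both are equal to $1$. So it is enough to show that
\begin{equation}\label{goal}
f_{\cU}^{-1}\,\psi_{n+1}E_{\cU}\quad\text{is regular at $u=c_{n+1}$, with value}\quad f_{\cT}^{-1}E_{\cT}\,.
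\end{equation}
The next two propositions give, respectively, the element $\psi_{n+1}E_{\cU}$ up to a scalar and its trace.

\begin{prop}\label{prop-res}
For $k=1,\dots,n+1$ there is a scalar $g_k\in\C(u)$ such that
\[
\psi_kE_{k-1}=g_k\,(u-\tj_k)^{-1}\,\bj{k}(p)E_{k-1}\,.
\]
\end{prop}
\emph{Proof.} For $k=1$ take $g_1=u$. Suppose the formula holds for some $k\leqslant n$, and put $P=\bj{k+1}(p)E_k$. The idempotent $E_{k-1}$ commutes with $s_k$, and $E_{k-1}E_k=E_k$ by (\ref{branch}). Hence
\begin{align*}
\psi_{k+1}E_k&=(s_k+a_k)\,\psi_kE_{k-1}\,s_kE_k\\
&=g_k\,(s_k+a_k)(u-\tj_k)^{-1}s_k\,P\\
&=g_k\,(s_k+a_k)(s_k-a_k)(u-\tj_{k+1})^{-1}P\,,
\end{align*}
the last step being Lemma \ref{lemm}. The product $(s_k+a_k)(s_k-a_k)=1-a_k^2$ is a scalar.\hfill$\square$

\begin{prop}\label{prop-tr}
For every $x\in\C G_n$ we have $\tau(\psi_{n+1}\,x)=\tau(x)/m$.
\end{prop}
\emph{Proof.} Only the terms of $\psi_{n+1}$ lying in $G_n$ contribute. Expanding (\ref{psi}), we get a linear combination of elements $w\,t^r s_1\cdots s_n$, where $w$ is a subword of $s_n\cdots s_1$. The permutation $s_1\cdots s_n$ sends $n+1$ to $1$. If $w$ omits a letter $s_i$, then it preserves $\{1,\dots,i\}$ and cannot send $1$ back to $n+1$, so the term is not in $G_n$. The terms in which no letter is omitted add up to
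\[
s_n\cdots s_1\,\bt(p)\,s_1\cdots s_n=\frac1m\sum_{r=0}^{m-1}p^{m-r}j_{n+1}^r\,.
\]
Here only the term with $r=0$ lies in $G_n$, and it equals $1/m$.\hfill$\square$

\vskip .3cm
We now prove (\ref{goal}). Let $\cS$ run over the standard $m$-tableaux obtained by adding to $\cU$ a node numbered $n+1$ with position $p$, and put $c_{\cS}:=c(\cS|n+1)$. The numbers $c_{\cS}$ are pairwise distinct, and $\cT$ is one of the $\cS$. Proposition \ref{prop-res}, together with (\ref{spec}) and (\ref{branch}), gives
\[
\psi_{n+1}E_{\cU}=g_{n+1}\sum_{\cS}\frac{E_{\cS}}{u-c_{\cS}}\,.
\]
Apply $m^{n+1}\tau$ to both sides. By Proposition \ref{prop-tr} and (\ref{weight}),
\begin{equation}\label{scalar}
f_{\cU}=g_{n+1}\sum_{\cS}\frac{f_{\cS}}{u-c_{\cS}}\,.
\end{equation}
As $f_{\cU}\neq0$, we may divide the first relation by the second. The factor $g_{n+1}$ cancels:
\begin{equation}\label{quotient}
f_{\cU}^{-1}\,\psi_{n+1}E_{\cU}=\Bigl(\sum_{\cS}\frac{E_{\cS}}{u-c_{\cS}}\Bigr)\Big/\Bigl(\sum_{\cS}\frac{f_{\cS}}{u-c_{\cS}}\Bigr).
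\end{equation}
Multiply the numerator and the denominator by $u-c_{n+1}$. Both become regular at $u=c_{n+1}$, where they take the values $E_{\cT}$ and $f_{\cT}\neq0$. This proves (\ref{goal}) and the theorem.\hfill$\square$

\paragraph{Remarks.} (i) The hook length formula entered only through the second equality in (\ref{weight}). Without it, the same argument proves Theorem \ref{theo-fus}, regularity included, with $f_\lambda$ replaced by $\dim V_\lambda/(n+1)!$.

(ii) The combinatorial part of the earlier proofs is now a corollary. The proof of Proposition \ref{prop-res} gives $g_{n+1}=u\prod_{k=1}^n(1-a_k^2)$, so (\ref{scalar}) reads
\[
\frac1u\prod_{k=1}^n\frac{(u-c_k)^2}{(u-c_k)^2-\delta_{p,p_k}}=\sum_{\cS}\frac{f_{\cS}/f_{\cU}}{u-c_{\cS}}\,.
\]
Taking the residue at $u=c_{n+1}$ yields Propositions 4 and 8 of \cite{OP1}. The identity itself is known: it describes Kerov's transition measure \cite{Ke}, which Biane \cite{Bi} interpreted as the distribution of a Jucys--Murphy element.

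\paragraph{Example.} In ${\sf B}_5=G(2,1,5)$, with $(\xi_1,\xi_2)=(1,-1)$, take
\[
\cT=\left(\begin{matrix}1&3\\4&5\end{matrix}\ \ ,\ \ \begin{matrix}2\\ {}\end{matrix}\right).
\]
Since $p_1=p_5$ and $c_1=c_5=0$, the factor $s_1+1/u$ of $\psi_5$ has a pole at the last evaluation point. The first diagram of $\cU$ is $(2,1)$, so $f_{\cU}=1/3$. It can be extended by a node of content $2$, $0$ or $-2$, which gives tableaux $\cS_+$, $\cT$, $\cS_-$ with hook products $8$, $12$, $8$. Formula (\ref{quotient}) becomes
\[
3\,\psi_5E_{\cU}=\Bigl(\frac{E_{\cS_+}}{u-2}+\frac{E_{\cT}}{u}+\frac{E_{\cS_-}}{u+2}\Bigr)\Big/\Bigl(\frac1{8(u-2)}+\frac1{12u}+\frac1{8(u+2)}\Bigr),
\]
and its value at $u=0$ is $12E_{\cT}$.

\begin{thebibliography}{99}

\bibitem{Bi} P.~Biane, \emph{Representations of symmetric groups and free probability}, Adv. Math. 138 (1998), 126--181.

\bibitem{Ch} I.~Cherednik, \emph{On special bases of irreducible finite-dimensional representations of the degenerate affine Hecke algebra}, Funct. Anal. Appl. 20 (1986), 76--78.

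\bibitem{FRT} J.~S.~Frame, G.~de~B.~Robinson and R.~M.~Thrall, \emph{The hook graphs of the symmetric group}, Canad. J. Math. 6 (1954), 316--324.

\bibitem{Gr} J.~Grime, \emph{The hook fusion procedure}, Electron. J. Combin. 12 (2005), R26.

\bibitem{IMO} A.~Isaev, A.~Molev and A.~Os'kin, \emph{On the idempotents of Hecke algebras}, Lett. Math. Phys. 85 (2008), 79--90; arXiv:0804.4214.

\bibitem{JKLMZ} N.~Jing, I.~Kashuba, M.~Liu, A.~Molev and J.~Zhang, \emph{Fusion procedure for the Hecke--Clifford superalgebra}, arXiv:2611.39520.

\bibitem{Ju} A.~Jucys, \emph{On the Young operators of the symmetric group}, Lietuvos Fizikos Rinkinys 6 (1966), 163--180.

\bibitem{Ke} S.~Kerov, \emph{Transition probabilities for continual Young diagrams and the Markov moment problem}, Funct. Anal. Appl. 27 (1993), 104--120.

\bibitem{Mo} A.~Molev, \emph{On the fusion procedure for the symmetric group}, Rep. Math. Phys. 61 (2008), 181--188; arXiv:math/0612207.

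\bibitem{Na} M.~Nazarov, \emph{Yangians and Capelli identities}, Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 139--163.

\bibitem{OP1} O.~Ogievetsky and L.~Poulain d'Andecy, \emph{Fusion procedure for Coxeter groups of type B and complex reflection groups $G(m,1,n)$}, arXiv:1111.6293.

\bibitem{OP2} O.~Ogievetsky and L.~Poulain d'Andecy, \emph{An inductive approach to representations of complex reflection groups $G(m,1,n)$}, Theoret. and Math. Phys. 174 (2013), 95--108.

\bibitem{OP3} O.~Ogievetsky and L.~Poulain d'Andecy, \emph{Fusion procedure for cyclotomic Hecke algebras}, SIGMA 10 (2014), 039; arXiv:1301.4237.

\bibitem{OP4} O.~Ogievetsky and L.~Poulain d'Andecy, \emph{Induced representations and traces for chains of affine and cyclotomic Hecke algebras}, arXiv:1312.6980.

\bibitem{PA} L.~Poulain d'Andecy, \emph{Fusion procedure for wreath products of finite groups by the symmetric group}, arXiv:1301.4399.

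\bibitem{Pu} I.~Pushkarev, \emph{On the representation theory of wreath products of finite groups and symmetric groups}, J. Math. Sci. 96 (1999), 3590--3599.

\end{thebibliography}

\end{document}
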